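\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fH}{\mathfrak H}
\newcommand{\ba}{\mathbf a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sN}{\mathsf N}
\newcommand{\an}{\mathrm{an}}
\newcommand{\vir}{\mathrm{vir}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dJ}{dJ}
\DeclareMathOperator{\dist}{dist}

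\title{Tropical de Jonqui\`eres divisors and their weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amini, Gierczak and Richman attached positive weights to the components of the Weierstrass locus of a divisor on a tropical curve, computed their sum, and showed that they count algebraic Weierstrass points. We extend these three results from one multiple point to any number of points with arbitrary multiplicities $a_1,\dots,a_k$. Our weights are Euler characteristic integrals over the tropical linear system. They are positive, and they satisfy a tropical de Jonqui\`eres formula. For every lift, the virtual number of algebraic solutions specializing to a component is $a_1\cdots a_k$ times its weight. This holds for every reduction type and in every characteristic. For complete linear systems we also write each weight as a finite sum over points, in terms of reduced divisors.
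\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

Counting Weierstrass points is the first case of a classical problem, that of counting the hyperplanes having prescribed contacts with a projective curve. Fix positive integers $\ba=(a_1,\dots,a_k)$ and $d\geq a_1+\dots+a_k$, and put
\[
\rho_i=a_i-1,\qquad r=\rho_1+\dots+\rho_k,\qquad n=d-r\geq k.
\]
Consider a linear series of degree $d$ and dimension $r$ on a smooth curve of genus $g$. One expects finitely many tuples $(x_1,\dots,x_k)$ such that $\sum a_i(x_i)$ is contained in a divisor of the series. By de Jonqui\`eres' formula \cite[Ch.~VIII, \S5]{ACGH}, their virtual number is $a_1\cdots a_k$ times
\begin{equation}\label{eq:dJ}
\dJ(\ba,d,g)=\sum_{J\subseteq\{1,\dots,k\}}\rho_J\,(g)_{|J|}\,(n-|J|)_{k-|J|}.
\end{equation}
Here $\rho_J=\prod_{i\in J}\rho_i$ and $(m)_j=m(m-1)\cdots(m-j+1)$. Weierstrass points correspond to $\ba=(r+1)$, bitangent lines to $\ba=(2,2)$, and tritangent planes to $\ba=(2,2,2)$.

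For $k=1$ the number \eqref{eq:dJ} is $d-r+rg$. Amini, Gierczak and Richman \cite[Thms.~1.5, 1.7 and 3.7]{AGR} distribute it as positive weights among the components of the tropical Weierstrass locus. They prove that a component of weight $\mu$ receives exactly $(r+1)\mu$ algebraic Weierstrass points.

\begin{question}
For arbitrary $\ba$, does the tropical linear system determine how many solutions specialize to each component of the tropical solution set? Does every component receive one?
\end{question}

We show that both answers are yes. The argument of \cite{AGR} rests on the slopes of the Wronskian along the boundary of a component. For $k\geq2$ the solutions are not cut out by one equation, and the components are polyhedra in a product of graphs, so we use a different method.

\subsection{Tropical perspective}

Let $\Gamma$ be a metric graph with a genus function $\g$, which we view as an effective divisor, and let $g=g(\Gamma)+\deg\g$. Let $D$ be a divisor of degree $d$. By a \emph{system} in $|D|$ we mean a possibly empty set
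\[
\Sigma=\{D+\div(f): f\in M\},
\]
where $M\subseteq\Rat(D)$ is a sub-semimodule, whose preimage in $\Gamma^d$ is a compact polyhedron. Every finitely generated $M$ gives a system. This includes $|D|$ itself \cite[Thm.~6]{HMY} and the tropicalization of any algebraic linear series \cite{JP}. If $F$ is effective, then $\Sigma(-F)=\{E-F:E\in\Sigma,\ E\geq F\}$ is a system in $|D-F|$.

For $x\in\Gamma^k$ write $[x]=\sum(x_i)$, $\ba\cdot x=\sum a_i(x_i)$ and $\rho\cdot x=\sum\rho_i(x_i)$. The \emph{de Jonqui\`eres locus} of $\Sigma$ is the compact polyhedron
\[
Z=Z_\ba(\Sigma)=\{x\in\Gamma^k:\Sigma(-\ba\cdot x)\neq\emptyset\}.
\]
For effective divisors $R$ and $F$, put $(R)_F=\prod_{y}(R(y))_{F(y)}$. This is nonzero exactly when $R\geq F$. Set
\[
w(E,x)=(E-\rho\cdot x)_{[x]}\ \text{ if }E\geq\ba\cdot x,\qquad w(E,x)=0\ \text{ otherwise}.
\]
If $E$ is pictured as stacks of chips, then $w(E,x)$ counts the ways of choosing disjoint runs of $a_i$ consecutive chips in the stack at $x_i$, for $i=1,\dots,k$.

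\begin{defi}[Weights]
Let $C$ be a union of connected components of $Z$. Put
\[
\mu_0(C)=\mu_0(C;\Sigma,\ba)=\int_\Sigma\ \sum_{x\in C}w(E,x)\;d\chi(E),
\]
where the integral is taken with respect to the Euler characteristic. The \emph{weight} of $C$ is
\begin{equation}\label{eq:mu}
\mu(C)=\sum_{J\subseteq\{1,\dots,k\}}\ \sum_{v\in\Gamma^J}\rho_J\,(\g)_{[v]}\;\mu_0\bigl(C_v;\Sigma(-\ba_J\cdot v),\ba_{J^c}\bigr),
\end{equation}
where $\ba_J=(a_i)_{i\in J}$ and $C_v=\{x\in\Gamma^{J^c}:(v,x)\in C\}$.
\end{defi}

The sum \eqref{eq:mu} is finite, and $\mu=\mu_0$ when $\g=0$. For $k=1$ we recover the Weierstrass weights of \cite{AGR}, see Proposition~\ref{prop:one}.

We say that $\Sigma$ has \emph{rank at least $r$} on $(\Gamma,\g)$ if $\Sigma(-F-\min(F,\g))\neq\emptyset$ for every effective $F$ of degree $r$. For $\g=0$ this is the Baker--Norine condition; for general $\g$ compare \cite{AC}.

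\begin{thm}[Total weight]\label{thm:total}
If $\Sigma$ has rank at least $r$ on $(\Gamma,\g)$, then the weights of the components of $Z$ add up to $\dJ(\ba,d,g)$.
\end{thm}

An Euler integral of a nonnegative function can have either sign. Nevertheless we have the following.

\begin{thm}[Positivity]\label{thm:pos}
For every system $\Sigma$ and every component $C$ of $Z$,
\[
\mu(C)\geq\mu_0(C)\geq\max_{E\in\Sigma}\sum_{x\in C}w(E,x)>0.
\]
\end{thm}

For complete systems, a choice of base point concentrates the weights on finitely many points.

\begin{thm}[Weights from reduced divisors]\label{thm:red}
Let $\Sigma=|D|$ and $q\in\Gamma$. For $x\in Z$, let $R_x$ be the $q$-reduced divisor equivalent to $D-\rho\cdot x$. Then $R_x\geq[x]$ for only finitely many $x$, and for every union $C$ of components of $Z$,
\[
\mu_0(C)=\sum_{x\in C}(R_x)_{[x]}.
\]
\end{thm}

This refines \cite[Thm.~1.5]{AGR} already for $k=1$. If $D$ has rank $r$ and $\g=0$, then $\sum_{x\in Z} R_x(x)\,(x)$ is an effective divisor of degree $d-r+rg$. Its degree on each component of the Weierstrass locus, finite or not, is the weight of that component.

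\subsection{Comparison results}

Let $\K$ be an algebraically closed field, complete for a nontrivial non-Archimedean valuation. Its characteristic and residue characteristic are arbitrary. Let $X$ be a smooth proper connected curve over $\K$, let $(\Gamma,\g)$ be a skeleton of $X^\an$, and denote by $\tau$ the retraction onto $\Gamma$ and the induced maps on powers. Let $\cL$ be a line bundle of degree $d$, and let $H\subseteq H^0(X,\cL)$ have dimension $r+1$.

Let $\mathcal P$ be the vector bundle of rank $r+k$ on $X^k$ with fibers $H^0(\cL|_{\ba\cdot x})$. The \emph{de Jonqui\`eres scheme} $\cZ\subseteq X^k$ is the locus where $H\otimes\mathcal O\to\mathcal P$ is not injective. It carries a zero-cycle class $[\cZ]^\vir$, the pushforward of the localized top Chern class of the induced section of $\mathcal P\boxtimes\mathcal O(1)$ on $X^k\times\PP(H)$. If $\cZ$ is finite, this class is its fundamental cycle \cite[Thm.~14.4]{Ful}.

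\begin{thm}[Algebraic versus tropical weights]\label{thm:comp}
Let $\Sigma$ be any system containing $\tau_*(\div s)$ for all nonzero $s\in H$, and let $C$ be a union of components of $Z_\ba(\Sigma)$. Then the part of $[\cZ]^\vir$ carried by the connected components of $\cZ$ that tropicalize into $C$ has degree
\[
a_1\cdots a_k\;\mu(C).
\]
In particular, every component of $Z_\ba(\Sigma)$ contains the tropicalization of a point of $\cZ(\K)$.
\end{thm}

One may always take $\Sigma=|D|$, where $D$ is the tropicalization of a divisor of $\cL$. The count then depends only on $(\Gamma,\g,D)$. The series $H$ may be special or incomplete, $D$ may have rank greater than $r$, and $\cZ$ may have positive dimension.

\subsection{Previous work}

Tropical Weierstrass points were introduced by Baker \cite{Bak}. Richman \cite{Ric} counted them for generic divisor classes and defined a stable Weierstrass locus in degrees at least $g$. The closest work to ours is \cite{AGR}. It contains the case $k=1$ of Theorem~\ref{thm:total}, of the positivity of weights, and of Theorem~\ref{thm:comp} for finite $\cZ$. Its tropical statements allow all closed semimodules, whereas we restrict to polyhedral ones.

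For $k\geq2$, the case studied most is the canonical series with $\ba=(2,\dots,2)$. The seven bitangent classes of a tropical quartic were found in \cite{BLMPR}. Chan and Jiradilok \cite{CJ} proved that each class has four lifts when the skeleton is of type $K_4$, and Jensen and Len \cite{JL} described the specialization of theta characteristics in every genus. Finer lifting multiplicities for embedded space sextics are studied in \cite{CMR}. Luo \cite{Luo26} investigates the locus of effective divisors $F$ with $|D-F|\neq\emptyset$ and compares its specialization with that of Weierstrass weights.

Our tools are classical. We use Euler calculus \cite{Vir}, polyhedral Morse theory in the style of Banchoff \cite{Ban}, and computations on symmetric products in the style of Macdonald \cite{Mac}. Treating contacts as coincidences of a correspondence goes back to Cayley and Brill. Lemma~\ref{lem:diag} is a version, with supports, of the homological triviality of the modified diagonal of Gross and Schoen \cite{GS}.

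\subsection{Organization of the text}

Section~\ref{sec:fix} expresses the weights through fixed points of permutations and proves Theorem~\ref{thm:total}. Section~\ref{sec:pos} proves Theorems~\ref{thm:pos} and~\ref{thm:red}. These two sections use no algebraic geometry. Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp}, and Section~\ref{sec:ex} contains examples.

\subsection{Basic notation}

Metric graphs are compact, connected and not reduced to a point. The coefficient of $\div(f)$ at a point is minus the sum of the outgoing slopes of $f$. Thus $\Rat(D)=\{f:D+\div(f)\geq0\}$ is stable under minima and under adding constants, and a sub-semimodule is a subset with the same two properties. On $|D|=\Rat(D)/\R$, the uniform topology agrees with that of the symmetric power of $\Gamma$.

A nonempty system is contractible: fix $f_0\in M$, normalize all functions to vanish at one point, and consider $\min(f,f_0+t)$ as $t$ runs from $+\infty$ to $-\infty$. An effective divisor $R$ fails to be $q$-reduced exactly when some nonempty closed subgraph avoiding $q$ has at most $R(y)$ outgoing directions at each of its boundary points $y$, see \cite{Luo11}.

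A function on a compact polyhedron is \emph{constructible} if it is constant on the open simplices of some triangulation. Its Euler integral is defined by giving an open $j$-simplex the mass $(-1)^j$. Fubini's theorem holds for piecewise linear maps \cite{Vir}. Each nonempty system has mass one. We usually omit $d\chi$.

\section{Weights and fixed points}\label{sec:fix}

\subsection{The cyclic shift}\label{ssec:shift}

Let $S\subseteq\Gamma^d$ be the preimage of $\Sigma$. Among the $d$ coordinates, single out $k$ disjoint \emph{blocks}, the $i$-th being indexed by $(i,1),\dots,(i,a_i)$. Call the $r$ coordinates $(i,l)$ with $l\leq\rho_i$ \emph{bound}, and the other $n$ coordinates \emph{free}. Let $p\colon S\to\Gamma^r$ be the projection to the bound coordinates, and let $\fH$ be the group of permutations of the free ones. Let $\sigma$ shift each block cyclically, so that $(\sigma y)_{(i,l)}=y_{(i,l+1)}$ with $l$ taken modulo $a_i$.

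The set $Y=\{y\in S:p(\sigma y)=p(y)\}$ consists of the points whose coordinates are constant on each block. These constants define a map $Y\to Z$. Let $Y_C$ be the preimage of $C$. For $\pi\in\fH$, the fixed set of $\pi\sigma$ on $S$ is $Y^\pi=\{y\in Y:\pi y=y\}$. Put $Y_C^\pi=Y_C\cap Y^\pi$.

\begin{lemma}\label{lem:fix}
We have $\ (n-k)!\,\mu_0(C)=\sum_{\pi\in\fH}\chi(Y_C^\pi)$.
\end{lemma}

\begin{proof}
The right-hand side is the integral over $Y_C$ of the order of the stabilizer in $\fH$. Fix $E\in\Sigma$ and $x\in C$ with $E\geq\ba\cdot x$, and put $R=E-\rho\cdot x$. There are $(n-k)!/\prod_z(R-[x])(z)!$ points of $Y$ above $(E,x)$. The free coordinates of each add up to $R$, so each has a stabilizer of order $\prod_zR(z)!$. The product of these two numbers is $(n-k)!\,w(E,x)$. Now apply Fubini's theorem.
\end{proof}

We will also use the following observation twice:
\begin{equation}\label{eq:fiber}
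\text{the fiber of $S/\fH\to\Gamma^r$ over $b$ is $\Sigma(-[b])$, hence empty or contractible.}
\end{equation}

\subsection{Total sum of weights}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
Suppose first that $\g=0$. We use rational cohomology, and traces are alternating sums over degrees. The rank hypothesis makes $p$ surjective. By \eqref{eq:fiber}, $p^*$ identifies $H^*(\Gamma^r)$ with $H^*(S)^{\fH}$. Let $e$ be the operator of averaging over $\fH$. The Lefschetz number of a piecewise linear automorphism of finite order is the Euler characteristic of its fixed set. Lemma~\ref{lem:fix} therefore gives
\begin{equation}\label{eq:trace}
\mu_0(Z)=(n)_k\operatorname{tr}\bigl(e\sigma^*\mid H^*(\Gamma^r)\bigr).
\end{equation}

For $\phi\in H^1(\Gamma)$, let $\phi^l\in H^1(S)$ be its pullback by the coordinate $l$. The sum of all $d$ classes $\phi^l$ is symmetric, so it lies in $H^1(\Sigma)=0$. Also $\phi^l\psi^l=0$ for any $\phi,\psi$. For distinct free coordinates $l_1,\dots,l_j$ we obtain
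\begin{equation}\label{eq:avg}
e(\phi_1^{l_1}\cdots\phi_j^{l_j})=\frac1{(n)_j}\prod_{s=1}^j\ \sum_{l\text{ free}}\phi_s^l=\frac{(-1)^j}{(n)_j}\prod_{s=1}^j\ \sum_{l\text{ bound}}\phi_s^l.
\end{equation}

Write $H^*(\Gamma^r)=\bigoplus_T H^1(\Gamma)^{\otimes T}$, where $T$ runs over sets of bound coordinates. The operator $\sigma^*$ moves a class from position $(i,l)$ to $(i,l+1)$, and $e$ is linear over $H^*(\Gamma^r)$. So the diagonal component of $e\sigma^*$ at $T$ vanishes unless $T$ meets each set $\{(i,1),\dots,(i,\rho_i)\}$ in a final segment. Let $J$ index the nonempty segments, and put $j=|J|$. There are $\rho_J$ such sets $T$ for a given $J$.

By \eqref{eq:avg}, the diagonal component at such a $T$ is $(-1)^j/(n)_j$ times a sum of graded permutations of tensor factors, one for each permutation $\theta$ of $J$. The one attached to $\theta$ advances along each segment and sends the end of segment $i$ to the start of segment $\theta(i)$. It has the same number $c(\theta)$ of cycles as $\theta$, so its trace is $(-g)^{c(\theta)}$. Since $\sum_\theta(-g)^{c(\theta)}=(-1)^j(g)_j$, the trace in \eqref{eq:trace} is $\sum_J\rho_J(g)_{|J|}/(n)_{|J|}$. This gives \eqref{eq:dJ}.

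Now let $\g$ be arbitrary, and consider a term of \eqref{eq:mu} with $\rho_J(\g)_{[v]}\neq0$. If $F\geq\sum_{i\in J}\rho_i(v_i)$, then $\min(F,\g)\geq[v]$. Hence $\Sigma(-\ba_J\cdot v)$ has rank at least $\sum_{i\notin J}\rho_i$ on $(\Gamma,0)$. The first part applies to it, with $n-|J|$ in place of $n$. Since $\sum_{v\in\Gamma^J}(\g)_{[v]}=(\deg\g)_{|J|}$, we get
\[
\mu(Z)=\sum_{J\cap J'=\emptyset}\rho_{J\cup J'}\,(\deg\g)_{|J|}\,(g(\Gamma))_{|J'|}\,(n-|J\cup J'|)_{k-|J\cup J'|}.
\]
Vandermonde's identity turns this into \eqref{eq:dJ}.
\end{proof}

\subsection{The case of one point}

\begin{prop}\label{prop:one}
Let $k=1$ and let $M$ be finitely generated. Denote by $s_0^\nu$ the least slope of a function of $M$ along a tangent direction $\nu$. Then every component $C$ of $Z$ has weight
\[
\mu(C)=\deg(D|_C)+\bigl(g(C)+\deg(\g|_C)-1\bigr)r-\sum_{\nu\text{ leaving }C}s_0^\nu.
\]
\end{prop}

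\begin{proof}
Here $w(E,x)=\max(E(x)-r,0)$. The largest value of $E(x)$ on $\Sigma$ is $m(x)=D(x)-\sum_\nu s_0^\nu$, with $\nu$ running over the directions at $x$; it is attained by the minimum of the generators normalized to vanish at $x$. Each set $\{E\in\Sigma:E(x)\geq j\}$ is a system, so Fubini's theorem gives $\mu_0(C)=\int_C(m(x)-r)$.

Choose a model in which $C$ is a subgraph, $D$ is supported on vertices, and the generators are affine on edges. An open edge of $C$, entered by the directions $\nu$ and $\bar\nu$, contributes $s_0^\nu+s_0^{\bar\nu}$ to $\int_Cm$. This cancels the corresponding terms at its endpoints. As $\chi(C)=1-g(C)$, the formula follows for $\g=0$. The terms of \eqref{eq:mu} with $J=\{1\}$ add $r\deg(\g|_C)$.
\end{proof}

\section{Positivity of weights}\label{sec:pos}

\subsection{Morse theory on systems}\label{ssec:morse}

Fix $q\in\Gamma$ and generators $f_1,\dots,f_N$ of $\Rat(D)$ that vanish at $q$. For $c\in\R^N$ put $f_c=\min_j(c_j+f_j)$. For $f\in\Rat(D)$, define $c(f)\in\R^N$ by $c(f)_j=\max(f-f_j)$. Then $f_{c(f)}=f$, and $f_c\geq f$ if and only if $c\geq c(f)$ coordinatewise.

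Let $Q\subseteq\R^N/\R(1,\dots,1)$ be defined by bounding all $|c_i-c_j|$ by one constant, so large that $Q$ contains every $c(f)$. The map
\[
\Pi\colon Q\to|D|,\qquad c\mapsto D+\div(f_c),
\]
is piecewise linear and surjective. Call a compact subpolyhedron of $Q$ \emph{min-convex} if its preimage in $\R^N$ is stable under coordinatewise minima. Such a set is empty or contractible. The map $\Pi$ takes min-convex sets to systems, and preimages of systems are min-convex. In particular its fibers on a min-convex set $P$ are min-convex, so $\int_P\varphi\circ\Pi=\int_{\Pi(P)}\varphi$ for every constructible $\varphi$.

\begin{lemma}\label{lem:morse}
Let $\Sigma'\subseteq\Sigma$ be systems and let $\varphi$ be a constructible function on $\Sigma$. There is a finite family of divisors $E_j\in\Sigma\smallsetminus\Sigma'$ such that
\[
\int_\Sigma\varphi-\int_{\Sigma'}\varphi=\sum_j\Bigl(\varphi(E_j)-\int_{L_j}\varphi\Bigr)
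\]
for suitable systems $L_j\subseteq\Sigma$, which can be chosen in any given neighborhoods of the $E_j$.
\end{lemma}

\begin{proof}
It suffices to prove the analogous statement for min-convex sets $P'\subseteq P$ in $Q$.

Suppose $P'\neq\emptyset$. Let $P'_i$ be the set of $c\in Q$ for which some representative $c'$ of a point of $P'$ satisfies $c\leq c'$ and $c_i=c'_i$. These sets are min-convex, and their intersection is $P'$. Intersecting $P$ with them one at a time, we reduce to the following case: after normalizing vectors by $c_i=0$, every point of $P$ lying below a point of $P'$ belongs to $P'$. Then
\[
h_0(c)=\min_{c'\in P'}\sum_j\max(c_j-c'_j,0)
\]
is nonnegative, piecewise linear and nondecreasing in each coordinate, and its zero set in $P$ is $P'$. If $P'=\emptyset$, normalize instead by $\min_jc_j=0$, and put $h_0=1$.

In both cases $P$ is now a polyhedron in $\R^N$. Triangulate it so that $h_0$ is affine on simplices and $\varphi$ is constant on open simplices. Let $h=h_0+\lambda$, where $\lambda$ is a small generic linear form with positive coefficients. On each closed simplex $\Delta$, the function $h$ has a unique lowest point. This point is a vertex, and it lies in $P'$ exactly when $\Delta$ meets $P'$.

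For $z\in P$ and $0<\delta\ll\varepsilon\ll1$, put
\[
P_z=\{c\in P:\|c-z\|_\infty\leq\varepsilon,\ h(c)\leq h(z)-\delta\}.
\]
This set is min-convex. Indeed, for $c,c'\in P_z$ and $t\geq0$, the vector $\min(c,c'+t)$ is normalized and lies between $\min(c,c')$ and $c$.

Call $\varphi(z)-\int_{P_z}\varphi$ the \emph{local term} at $z$. The set $\Delta\cap P_z$ is an ordinary convex polytope, nonempty exactly when $z$ belongs to $\Delta$ and is not its lowest point. So for $\varphi=1_\Delta$, the local term is $1$ at the lowest point of $\Delta$ and $0$ elsewhere. Since $\Delta\cap P'$ is empty or a face, the local terms at the points outside $P'$ add up to $\chi(\Delta)-\chi(\Delta\cap P')$. The general case follows by linearity. Note that the local terms vanish away from the vertices.
\end{proof}

\subsection{Divisors close to a given one}

Fix an effective divisor $E$ and $x\in\Gamma^k$ with $E\geq\ba\cdot x$, and put $R=E-\rho\cdot x$. Choose disjoint small stars $U_v$ centered at the points $v$ of the support of $E$. We say that $E'=E+\div(u)\in|E|$ is \emph{close to $E$} if $\max u-\min u$ is sufficiently small.

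Such an $E'$ has $E(v)$ chips near each $v$. The function $u$ has integer slopes, so it is locally constant away from the centers of the stars. On each leg $\nu$ of $U_v$ it is concave, hence nondecreasing away from $v$. Its total rise along the leg is the \emph{moment}
\[
t_\nu=\sum_{y\text{ on }\nu}E'(y)\dist(y,v).
\]
For $E'$ close to $E$, put
\[
\varphi_{E,x}(E')=\sum_{x'\in U_{x_1}\times\dots\times U_{x_k}}w(E',x')=\prod_v\varphi_v(E').
\]
Here $\varphi_v$ is the same kind of sum, formed with the chips in $U_v$ and the indices $i$ such that $x_i=v$. Put $w_v=(R(v))_{[x](v)}$, so that $w(E,x)=\prod_vw_v$.

Let $L$ be a system whose members are close to $E$, and let $V$ be a subset of the support of $E$. We define two more systems.
\begin{itemize}
\item $L^V\supseteq L$ is obtained by allowing the chips in $U_v$, for $v\in V$, to be rearranged in any way that preserves their moments. Its functions are the elements of $\Rat(E)$ that agree with a function of $L$ on $V$ and outside $\bigcup_{v\in V}U_v$. So it is a system, and its members are close to $E$.
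\item $L_V\subseteq L$ consists of the members having at most $R(v)$ nonzero moments at each $v\in V$. It is a system, because if $u(v)\leq u'(v)$, then the moments of $\min(u,u')$ at $v$ are bounded by those of $u$.
\end{itemize}

\begin{lemma}\label{lem:sat}
We have $\displaystyle\int_{L^V}\varphi_{E,x}=\prod_{v\in V}w_v\cdot\int_{L_V}\prod_{v\notin V}\varphi_v$.
\end{lemma}

\begin{proof}
Fix $v\in V$ and small moments $t_\nu\geq0$ at $v$. Let $\Phi_m$ be the set of effective divisors of degree $m$ on $U_v$ with these moments. It is a system on the closed star, nonempty exactly when at most $m$ of the $t_\nu$ are nonzero. We claim that
\begin{equation}\label{eq:star}
\int_{\Phi_{E(v)}}\varphi_v=w_v\,\chi(\Phi_{R(v)}).
\end{equation}
Compute the left-hand side by Lemma~\ref{lem:fix}; there are $R(v)$ free coordinates. A point of $Y^\pi$ assigns a position in the star to each cycle $\gamma$ of $\pi$. This cycle carries a fixed number $m_\gamma\geq|\gamma|$ of chips, and the only constraints are the moment equations. Multiply the distance from $v$ to the position of $\gamma$ by $m_\gamma/|\gamma|$. This identifies $Y^\pi$ with the corresponding set for $\Phi_{R(v)}$, with every $a_i$ replaced by $1$. In that case the integrand is the constant $w_v$, which proves \eqref{eq:star}.

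Now apply Fubini's theorem to the map that records the moments at the points of $V$ and the chips in the other stars. Its nonempty fibers in $L^V$ are products of sets $\Phi_{E(v)}$, to which \eqref{eq:star} applies. Its nonempty fibers in $L_V$ are systems, so they have mass one.
\end{proof}

\begin{prop}\label{prop:local}
For systems $L'\subseteq L$ whose members are close to $E$,
\[
0\leq\int_{L'}\varphi_{E,x}\leq\int_L\varphi_{E,x}\leq w(E,x).
\]
\end{prop}

\begin{proof}
Near a divisor $E'\in L$, the function $\varphi_{E,x}$ is the sum of the $\varphi_{E',x'}$ over those $x'\in\prod U_{x_i}$ with $E'\geq\ba\cdot x'$. By Lemma~\ref{lem:morse}, the middle inequality thus holds as soon as the last one is known at all divisors $E'\in L\smallsetminus L'$. The first inequality is a special case of the middle one.

We prove the last inequality by induction on the number of chips of $E$ at points of valence different from two. Let $V$ be the set of such points in the support of $E$. Every member of $L^V\smallsetminus L$ has a nonzero moment at a point of $V$, so it has fewer such chips than $E$. (If $V=\emptyset$, there is no such member.) By induction and Lemma~\ref{lem:sat},
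\[
\int_L\varphi_{E,x}\leq\int_{L^V}\varphi_{E,x}=\prod_{v\in V}w_v\cdot\int_{L_V}\prod_{v\notin V}\varphi_v.
\]
An intersection of systems has mass $0$ or $1$. It therefore suffices to show that, for $v\notin V$, the function $\varphi_v$ on $L_V$ is a sum of $w_v$ indicator functions of systems.

The star $U_v$ is an interval, with a coordinate $t$ vanishing at $v$. Number the $m=E(v)$ chips of $E+\div(u)$ in it from left to right. There are $w_v$ ways to choose disjoint runs of consecutive numbers in $\{1,\dots,m\}$, one of length $a_i$ for each $i$ with $x_i=v$. The function $\varphi_v$ counts the choices for which the chips of each run sit at a single point. Now chips $j$ and $j+1$ coincide exactly when the concave function $u-m\max(t,0)$ does not take the slope $-j$ on $U_v$. This condition is closed, polyhedral and stable under minima. So each choice defines a system.
\end{proof}

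\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $\varphi_C(E)=\sum_{x\in C}w(E,x)$. The set $C$ is open and closed in $Z$. So on a neighborhood of $E$ in $\Sigma$, the function $\varphi_C$ is the sum of the $\varphi_{E,x}$ over those $x\in C$ with $E\geq\ba\cdot x$. Lemma~\ref{lem:morse} and Proposition~\ref{prop:local} give
\begin{equation}\label{eq:mono}
\int_{\Sigma'}\varphi_C\leq\int_\Sigma\varphi_C=\mu_0(C)\qquad\text{for every system }\Sigma'\subseteq\Sigma.
\end{equation}
Taking $\Sigma'=\{E\}$ proves the lower bound for $\mu_0(C)$. Applied to the systems in \eqref{eq:mu}, this shows that every term there is nonnegative. The term with $J=\emptyset$ is $\mu_0(C)$.
\end{proof}

\begin{remark}
Suppose $\Sigma'\subseteq\Sigma$ both have rank at least $r$. By \eqref{eq:mono}, the $\Sigma'$-weight of $C\cap Z_\ba(\Sigma')$ is at most the $\Sigma$-weight of $C$. The totals agree by Theorem~\ref{thm:total}, so equality holds for every $C$.
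\end{remark}

\subsection{Reduced divisors}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We follow the proof of Lemma~\ref{lem:morse} with $P=Q$, $P'=\emptyset$ and the function $\varphi_C\circ\Pi$. The normalization $\min_jc_j=0$ means $f_c(q)=0$. Fix $z\in Q$, and put $f=f_z$, $E=\Pi(z)$ and $L=\Pi(P_z)$. The local term at $z$ is the sum, over $x\in C$ with $E\geq\ba\cdot x$, of
\[
\iota(z,x)=w(E,x)-\int_L\varphi_{E,x}.
\]
It is enough to prove that $\iota(z,x)=w(E,x)$ if $z=c(f)$ and $R=E-\rho\cdot x$ is $q$-reduced, and that $\iota(z,x)=0$ otherwise. Let $V$ be the whole support of $E$. Take the stars so small that $q$ is a center or lies outside them.

Suppose $z\neq c(f)$. Every vector between $c(f)$ and $z$ represents $f$, so $E\in L$. Proposition~\ref{prop:local} with $L'=\{E\}$ gives $\iota(z,x)=0$. From now on let $z=c(f)$.

Suppose $R$ is not $q$-reduced, and let $A$ be a subgraph witnessing this. Put $u=\min(\dist(\cdot,A),\varepsilon)-\varepsilon$ and $L'=\{E+\div(u)\}$. Then $L'_V=L'$, so the integral of $\varphi_{E,x}$ over $(L')^V$ is $w(E,x)$ by Lemma~\ref{lem:sat}. A member of $(L')^V$ has the form $E+\div(u')$ with $u'\leq0$, $u'(q)=0$ and $\min u'=-\varepsilon$. The vector $c(f+u')$ lies between $z-\varepsilon$ and $z$, and at least one of its coordinates is smaller than that of $z$ by $\varepsilon$. Thus it belongs to $P_z$, and $(L')^V\subseteq L$. Proposition~\ref{prop:local} gives $\iota(z,x)=0$.

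Finally, suppose $R$ is $q$-reduced. Let $c\in P_z$ and $u=f_c-f$. Since $\lambda(c)<\lambda(z)$, we do not have $c\geq c(f)$, so $u$ takes a negative value. The set $A$ where $u$ is minimal therefore avoids $q$. Its boundary points lie in $V$, and its outgoing directions at such a point are the legs with nonzero moment. As $R$ is reduced, there are more than $R(v)$ of them at some $v$. Hence $L_V=\emptyset$. Proposition~\ref{prop:local} and Lemma~\ref{lem:sat} give $0\leq\int_L\varphi_{E,x}\leq\int_{L^V}\varphi_{E,x}=0$, as required.
\end{proof}

\section{Tropical versus algebraic de Jonqui\`eres loci}\label{sec:comp}

We prove Theorem~\ref{thm:comp} modulo every prime $\ell>\max(d,2)$ different from the residue characteristic. This suffices, since both sides are integers independent of $\ell$. The plan is to decompose the class of a small diagonal without enlarging its tropical support, and to recognize the main term as a fixed point index on $S$.

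\subsection{Cohomology over the skeleton}

Let $\Lambda=\mathbb F_\ell$, and trivialize Tate twists. Let $\cA_m=R\tau_*\Lambda$ be the complex of sheaves on $\Gamma^m$ whose cohomology on an open set $U$ is the \'etale cohomology of $\tau^{-1}(U)\subseteq(X^m)^\an$. Put $\cA=\cA_1$. We use the following standard consequences of Berkovich's theory \cite[\S\S6--7]{Ber}.

\begin{itemize}
\item[(B1)] The complex $\cA$ is constructible. Its cohomology sheaves are $\Lambda$ in degree $0$ and a sheaf $\cH$ in degree $1$, which has rank one outside a finite set. For a small open star $U$ around $y$, the pairing $(\phi,\psi)=\int\phi\psi$ on $\sN_y=H^1_{\{y\}}(\Gamma,\cA)=H^1_c(U,\cA)$ has rank $2\g(y)$.
\item[(B2)] (K\"unneth formula) $\cA_m=\cA^{\boxtimes m}$.
\item[(B3)] (Poincar\'e duality) Cup product and trace identify $\cA_m[2m]$ with the Verdier dual of $\cA_m$.
\item[(B4)] (Comparison) A variety and its analytification have the same cohomology, also with supports in a closed subvariety, compatibly with products and traces.
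\end{itemize}
For (B1), recall that $\tau^{-1}(U)$ is the complement of disjoint closed discs, one for each leg, in a curve of genus $\g(y)$ with good reduction. It has the cohomology of that curve with as many punctures. In this section, $\int$ denotes the trace.

For a compact polyhedron $T\subseteq\Gamma^m$, write $H^j_T=H^j_T(\Gamma^m,\cA_m)$, and let $\omega_T$ be the dualizing complex of $T$. By (B3),
\begin{equation}\label{eq:dual}
H^{2m-j}_T=H^j(T,\cA_m)^\vee=\Hom(\cA_m|_T[j],\omega_T).
\end{equation}
By (B4), an algebraic cycle of codimension $c$ that tropicalizes into $T$ has a class in $H^{2c}_T$. Let $\eta_y$ be the element of trace one in the one-dimensional space $H^2_{\{y\}}$. Its image in $H^2(X)$ is the point class $\eta$. As before, superscripts on classes denote pullback by the indicated coordinates.

\subsection{The small diagonal}

\begin{lemma}\label{lem:diag}
There are a class $\alpha$ of degree two with coefficients in $\cA\boxtimes\Lambda$ and support on the diagonal of $\Gamma^2$, and classes $\beta_y\in\sN_y\otimes\sN_y$, almost all zero, with the following properties.
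\begin{enumerate}
\item The restriction of $\alpha$ to $\Gamma\times\{y\}$ is $\eta_y$.
\item In cohomology with support on the small diagonal of $\Gamma^a$, the class of the small diagonal of $X^a$ is
\[
\sum_{l=1}^a\alpha_{(l)}+\sum_y\ \sum_{l<l'}\beta_y^{l,l'}\prod_{m\neq l,l'}\eta_y^m.
\]
Here $\alpha_{(a)}=\alpha^{1,2}\alpha^{2,3}\cdots\alpha^{a-1,a}$, and $\alpha_{(l)}$ is its image under the transposition of $l$ and $a$.
\item $\int\beta_y\,\phi^1\psi^2=(\phi,\psi)$ for all $\phi,\psi\in\sN_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\operatorname{Ext}^2(\cH,\Lambda)$ is dual to $H^{-2}(\Gamma,\cH\otimes\omega_\Gamma)$, which vanishes because $\omega_\Gamma$ lies in degrees $\geq-1$. So the unit $\Lambda\to\cA$ has a retraction $s$, and $\cA=\Lambda\oplus\cH[-1]$.

By (B3) and \cite[Prop.~3.4.4]{KS}, we have $\cA[2]\boxtimes\Lambda=R\mathcal Hom(\mathrm{pr}_1^*\cA,\mathrm{pr}_2^!\Lambda)$. Classes of degree two in $\cA\boxtimes\Lambda$ supported on the diagonal therefore correspond to morphisms $\cA\to\Lambda$. The morphism attached to a class multiplies by that class and integrates over the first variable. Let $\alpha$ correspond to $s$. Since $s$ is a retraction of the unit, (1) holds.

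By \eqref{eq:dual}, assertion (2) is an identity between linear forms on
\[
H^2(\Gamma,\cA^{\otimes a})=\bigoplus_lH^1(\Gamma,\cH)\ \oplus\ \bigoplus_{l<l'}H^0(\Gamma,\cH\otimes\cH).
\]
The indices record the factors in which $\cH[-1]$ is taken; the other summands vanish for degree reasons. The small diagonal is the form that multiplies the $a$ factors and takes the trace. Integrating over the variables $1,\dots,a-1$ in turn, we see that $\alpha_{(a)}$ is the form that applies $s$ to the first $a-1$ factors and takes the trace of the last. So $\alpha_{(l)}$ agrees with the small diagonal on the summand $l$, and vanishes on all other summands.

On each summand $l<l'$, the small diagonal induces the same form $\beta$ on $H^0(\Gamma,\cH\otimes\cH)$. By graded commutativity, $\beta$ factors through $H^0(\Gamma,\bigwedge^2\cH)$. The sheaf $\bigwedge^2\cH$ has finite support by (B1). Hence $\beta$ is a finite sum of forms $\beta_y$ on stalks $\cH_y\otimes\cH_y$, that is, of elements of $\sN_y\otimes\sN_y$. The stalk of $s$ at $y$ corresponds to $\eta_y$, so (2) follows.

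For (3), multiply the case $a=2$ of (2) by $\phi^1\psi^2$ and take the trace. The diagonal gives $(\phi,\psi)$. The two terms involving $\alpha$ give $(s\phi,\psi)$ and $(\phi,s\psi)$. These vanish, since $s\phi$ and $s\psi$ have constant coefficients and so restrict to zero on a star around $y$. The $\beta_{y'}$ with $y'\neq y$ contribute nothing, by support.
\end{proof}

\subsection{A fixed point formula}

We resume the notation of Section~\ref{ssec:shift}, for an arbitrary system $\Sigma$. Put
\[
\alpha_\ba=\prod_{i=1}^k\prod_{l=1}^{\rho_i}\alpha^{(i,l),(i,l+1)}.
\]
For $\xi\in H^{2n}_S$, the product $\xi\alpha_\ba$ lies in $H^{2d}_Y$. We write $\int_C$ for the trace of the part of such a class supported on $Y_C$. We also put $\deg\xi=\int\xi\prod_{l\text{ bound}}\eta^l$.

\begin{prop}\label{prop:key}
If $\xi\in H^{2n}_S$ is invariant under $\fH$, then
\[
\int_C\xi\,\alpha_\ba=\frac{\deg\xi}{n!}\,(n-k)!\;\mu_0(C).
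\]
\end{prop}

\begin{proof}
Let $W=\{(y,y')\in S\times S:p(y)=p(y')\}$. Since $\omega_S\boxtimes\Lambda=\mathrm{pr}_2^!\Lambda$, we have
\begin{equation}\label{eq:W}
H^0_W(S\times S,\omega_S\boxtimes\Lambda)=\Hom(R\mathrm{pr}_{2*}\Lambda_W,\Lambda_S).
\end{equation}
Let $\fH$ act on the first factor; its order is invertible in $\Lambda$. The fibers of $W/\fH\to S$ are nonempty, hence contractible by \eqref{eq:fiber}. So the invariant part of $R\mathrm{pr}_{2*}\Lambda_W$ is $\Lambda_S$. An invariant element of \eqref{eq:W} is therefore determined by the degrees of its restrictions to the slices $S\times\{y'\}$.

We construct two invariant elements. The external product of $r$ copies of $\alpha$ is a class on $\Gamma^r\times\Gamma^r$ with coefficients in $\cA_r\boxtimes\Lambda$, supported on the diagonal. Pull it back by $p\times p$, and apply in the first factor the morphism
\[
p^*\cA_r[2r]\longrightarrow\cA_d|_S[2r]\xrightarrow{\ \xi\ }\omega_S
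\]
given by \eqref{eq:dual}. The result $\kappa$ is an invariant element of \eqref{eq:W}. By Lemma~\ref{lem:diag}(1), it has degree $\deg\xi$ on every slice.

Next, for $\pi\in\fH$, let $\kappa_\pi$ be the unique class supported on the graph $\{(\pi y',y')\}\subseteq W$ with degree one on every slice. The sum of the $\kappa_\pi$ is invariant. Hence
\[
\kappa=\frac{\deg\xi}{n!}\sum_{\pi\in\fH}\kappa_\pi.
\]

Pull this identity back by $y\mapsto(y,\sigma y)$. The preimage of $W$ is $Y$, so we get an identity in $H^0_Y(S,\omega_S)=H_0(Y,\Lambda)$. The pullback of $\kappa$ is the image of $\alpha_\ba|_S$ under $\xi$, and its degree on $Y_C$ is $\int_C\xi\alpha_\ba$.

The pullback of $\kappa_\pi$ is the pullback of the diagonal class $\kappa_1$ by $y\mapsto(y,\pi\sigma y)$. This is the Lefschetz class of $\pi\sigma$: it depends only on a neighborhood of the fixed set, and its total degree is the Lefschetz number \cite[\S9.6]{KS}. Since $\pi\sigma$ is piecewise linear of finite order, each component of its fixed set has an invariant regular neighborhood containing no other fixed point. The action on the cohomology of this neighborhood is trivial. Applying the Lefschetz formula there shows that the degree on the component is its Euler characteristic. The degree on $Y_C$ is thus $\chi(Y_C^\pi)$, and Lemma~\ref{lem:fix} completes the proof.
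\end{proof}

\subsection{The incidence cycle}

We now place ourselves in the setting of Theorem~\ref{thm:comp}. Let $I\subseteq X^d$ be the preimage of $\PP(H)\subseteq X^{(d)}$ under the quotient map, which is finite and flat of degree $d!$. The $\K$-points of $I$ are dense in $I^\an$, so $\tau(I^\an)\subseteq S$. We obtain a symmetric class $[I]\in H^{2n}_S$.

\begin{lemma}\label{lem:pf}
For $0\leq j\leq\min(r,n)$ and $v\in\Gamma^j$,
\[
\int[I]\;\beta_{v_1}^{1,2}\cdots\beta_{v_j}^{2j-1,2j}\;\eta^{2j+1}\cdots\eta^{r+j}=(n-j)!\;2^j\,(\g)_{[v]}.
\]
\end{lemma}

\begin{proof}
For $\phi_1,\dots,\phi_{2j}\in H^1(X)$, put
\[
B(\phi_1,\dots,\phi_{2j})=\frac1{(n-j)!}\int[I]\,\phi_1^1\cdots\phi_{2j}^{2j}\,\eta^{2j+1}\cdots\eta^{r+j}.
\]
On $I$, the class $\sum_l\eta^l$ is the pullback of the hyperplane class of $\PP(H)$. Its $r$-th power has degree $d!$, so $B=1$ when $j=0$.

The symmetric class $\sum_l\phi_1^l$ comes from $X^{(d)}$. It vanishes on $I$, because $H^1(\PP(H))=0$. Substitute it for $\phi_1^1$ in the integral. The $n-j+1$ terms with $l=1$ or $l>r+j$ are equal by symmetry, and those with $2j<l\leq r+j$ vanish. We obtain
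\[
B(\phi_1,\dots,\phi_{2j})=-\sum_{l=2}^{2j}(-1)^l(\phi_1,\phi_l)\,B(\phi_2,\dots,\widehat{\phi_l},\dots,\phi_{2j}).
\]
So $B$ is $(-1)^j$ times the Pfaffian of the matrix of pairings.

The spaces $\sN_y$ are mutually orthogonal, so only the image of $\beta_y$ modulo the radical of $\sN_y$ matters. By (B1), the quotient has a symplectic basis $\phi_s,\psi_s$, with $1\leq s\leq\g(y)$ and $(\phi_s,\psi_s)=1$. By Lemma~\ref{lem:diag}(3), the image of $\beta_y$ is $-\sum_s(\phi_s\otimes\psi_s-\psi_s\otimes\phi_s)$. Expand the product of the $\beta_{v_i}$, choosing an index $s_i$ for each $i$. Such a choice contributes $2^j$ to $B$ if the pairs $(v_i,s_i)$ are distinct, and $0$ otherwise. There are $(\g)_{[v]}$ choices of the first kind.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}

Denote by $N(C)$ the degree to be computed. The map $(x,F)\mapsto(x,\ba\cdot x+F)$ embeds $X^k\times X^{(n-k)}$ in $X^k\times X^{(d)}$. Its image is the zero scheme of a regular section of a bundle of rank $r+k$, obtained by restricting the equation of the universal divisor to $\ba\cdot x$. Over $X^k\times\PP(H)$, this is the section that defines $[\cZ]^\vir$. So $[\cZ]^\vir$ is the pushforward of the refined pullback of $[\PP(H)]$ to $X^k\times X^{(n-k)}$.

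Pull back further to $X^k\times X^{n-k}$, which multiplies degrees by $(n-k)!$. The map from this variety to $X^{(d)}$ factors through $X^d$, in which it is embedded as the locus $\Delta_\ba$ where the coordinates of each block agree. Cycle classes with supports are compatible with refined intersections \cite[Cycle]{Del}; here $\Delta_\ba$ is a complete intersection of $r$ divisors, so only the case of Cartier divisors is needed. Therefore
\[
(n-k)!\,N(C)=\int_C[I]\,[\Delta_\ba].
\]

The class $[\Delta_\ba]$ is the product of the small diagonals of the blocks. Permutations within a block preserve $[I]$ and $Y_C$. By Lemma~\ref{lem:diag}(2), we may thus replace the $i$-th factor by
\[
a_i\,\alpha_{(a_i)}+\binom{a_i}2\sum_y\beta_y^{1,2}\eta_y^3\cdots\eta_y^{a_i}.
\]
Expand the product. A term is indexed by the set $J$ of blocks in which the second summand is taken, so that $\rho_J\neq0$, and by a point $v\in\Gamma^J$. Put $j=|J|$.

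Multiply $[I]$ by the classes $\beta_{v_i}^{1,2}\eta_{v_i}^3\cdots\eta_{v_i}^{a_i}$ in the blocks $i\in J$, and integrate over these blocks. This gives a symmetric class $\xi_v$ of degree $2(n-j)$ in the remaining coordinates, supported on the preimage of the system $\Sigma(-\ba_J\cdot v)$. By Lemma~\ref{lem:pf}, $\deg\xi_v=(n-j)!\,2^j(\g)_{[v]}$. Apply Proposition~\ref{prop:key} to this system, to $\ba_{J^c}$ and to $C_v$, so that $(n,k)$ becomes $(n-j,k-j)$. The term indexed by $(J,v)$ equals
\[
\prod_{i\notin J}a_i\cdot\prod_{i\in J}\binom{a_i}2\cdot2^j(\g)_{[v]}\,(n-k)!\;\mu_0\bigl(C_v;\Sigma(-\ba_J\cdot v),\ba_{J^c}\bigr).
\]
Since $2\binom{a_i}2=a_i\rho_i$, the sum of all terms is $(n-k)!\,a_1\cdots a_k\,\mu(C)$. This proves the formula. The last assertion of the theorem follows from Theorem~\ref{thm:pos}. \qed

\section{Further examples and discussions}\label{sec:ex}

\subsection{Multitangent hyperplanes}

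Take $\ba=(2,\dots,2)$, so that $k=r$. When $\cZ$ is finite, we count unordered tuples of tangency points by dividing its length by $r!$. Call a \emph{tropical class} the orbit of a component of $Z$ under permutations of the coordinates.

\begin{cor}
In the setting of Theorem~\ref{thm:comp}, with $\ba=(2,\dots,2)$ and $\cZ$ finite, the number of unordered solutions specializing to each tropical class is a positive multiple of $2^r$.
\end{cor}

\begin{proof}
Let $C$ be the union of the components in the class. We must show that $r!$ divides $\mu(C)$. The symmetric group acts freely on the choices of labelled runs counted by $\sum_{x\in C}w(E,x)$, so $r!$ divides $\mu_0(C)$. For the same reason, $(r-j)!$ divides each factor $\mu_0$ in \eqref{eq:mu} with $|J|=j$. Now fix an effective divisor $F$ of degree $j$. The terms with $[v]=F$ are equal, their number is $(r)_j/\prod_yF(y)!$, and $\prod_yF(y)!$ divides $(\g)_F$. So their sum is divisible by $r!$.
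\end{proof}

Thus, in every degree, bitangents of plane curves specialize in multiples of four, and tritangent planes of space curves in multiples of eight.

\begin{example}
Let $\g=0$, $\Sigma=|K|$ and $k=g-1$. For an effective class $\vartheta$ with $2\vartheta\sim K$, let $C=\{x:[x]\sim\vartheta\}$. Then $\sum_{x\in C}w(E,x)$ equals $k!$ when $E=2F$ with $F\in|\vartheta|$, and is zero otherwise. Hence $\mu(C)=k!$, and $\vartheta$ receives $2^{g-1}$ unordered solutions. This agrees with the count of odd theta characteristics in \cite{JL}.
\end{example}

\subsection{Augmented cycle}

Let $\Gamma$ be a circle with a point $v$ of genus two, and let $v'$ be the opposite point. Take $\Sigma=|K|=|4(v)|$ and $\ba=(2,2)$. The locus $Z$ has two components, given by $[x]\sim2(v)$ and by $[x]\sim(v)+(v')$. The terms of \eqref{eq:mu} with $|J|=0,1,2$ give the weights $2+4+2=8$ and $2+4+0=6$. So in characteristic zero, the $28$ bitangents of a smooth quartic with this skeleton split as $16+12$.

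\subsection{Dipole graph}

Let $\Gamma$ consist of two vertices $u,v$ joined by four edges of length one. Take $D=K$, $\ba=(3)$ and $q=u$. Let $x_t$ be the point of a given edge at distance $t$ from $u$. The $u$-reduced form of $K-2(x_t)$ is $(v)+(x_{1-2t})$ for $t\leq\frac12$, and $(u)+(x_{2-2t})$ for $t\geq\frac12$. It contains $x_t$ exactly for $t=\frac13$ and $t=\frac23$. Theorem~\ref{thm:red} thus places weight one at both ends of each of the four Weierstrass segments, which have weight two by \cite[\S7.1]{AGR}.

\subsection{Excess components}

Theorem~\ref{thm:pos} has no analogue for the components of $\cZ$ itself. Let $X$ be hyperelliptic of genus $g\geq2$ in characteristic zero, let $H$ be the complete series $2g^1_2$, and let $\ba=(2,2)$. Then $\cZ$ consists of the graph of the involution and of $(2g+2)(2g+1)$ reduced points, the ordered pairs of distinct ramification points. The total virtual number is $4(g^2+g+2)$, so the graph of the involution contributes $6-2g$. This is negative for $g\geq4$. Theorems~\ref{thm:pos} and~\ref{thm:comp} force at least $2g-2$ of the isolated solutions to specialize to the same tropical component as this curve, whatever the skeleton.

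All the conditions treated here ask for a single divisor through $\ba\cdot x$. Our method does not cover secant conditions, which ask for a pencil or a larger subseries.

\begin{question}
Are there intrinsic weights on the locus where $\Sigma(-F)$ has positive rank that count, for instance, the nodes of a plane curve or the quadrisecant lines of a space curve?
\end{question}

\begin{thebibliography}{BLMPR16}

\bibitem[AC13]{AC} O.~Amini and L.~Caporaso, \emph{Riemann--Roch theory for weighted graphs and tropical curves}, Adv. Math. \textbf{240} (2013), 1--23.

\bibitem[AGR23]{AGR} O.~Amini, L.~Gierczak and H.~Richman, \emph{Tropical Weierstrass points and Weierstrass weights}, arXiv:2303.07729.

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Bak08]{Bak} M.~Baker, \emph{Specialization of linear systems from curves to graphs}, Algebra Number Theory \textbf{2} (2008), 613--653.

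\bibitem[BLMPR16]{BLMPR} M.~Baker, Y.~Len, R.~Morrison, N.~Pflueger and Q.~Ren, \emph{Bitangents of tropical plane quartic curves}, Math. Z. \textbf{282} (2016), 1017--1031.

\bibitem[Ban67]{Ban} T.~Banchoff, \emph{Critical points and curvature for embedded polyhedra}, J. Differential Geom. \textbf{1} (1967), 245--256.

\bibitem[Ber93]{Ber} V.~Berkovich, \emph{\'Etale cohomology for non-Archimedean analytic spaces}, Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

\bibitem[CJ15]{CJ} M.~Chan and P.~Jiradilok, \emph{Theta characteristics of tropical $K_4$-curves}, arXiv:1503.05776.

\bibitem[CMR26]{CMR} M.~A.~Cueto, H.~Markwig and Y.~Ren, \emph{A lifting partition theorem for tropical tritangent classes to smooth space sextic curves}, arXiv:2605.19905.

\bibitem[Del77]{Del} P.~Deligne, \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

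\bibitem[GS95]{GS} B.~Gross and C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier \textbf{45} (1995), 649--679.

\bibitem[HMY12]{HMY} C.~Haase, G.~Musiker and J.~Yu, \emph{Linear systems on tropical curves}, Math. Z. \textbf{270} (2012), 1111--1140.

\bibitem[JL18]{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. \textbf{24} (2018), 1391--1410.

\bibitem[JP22]{JP} D.~Jensen and S.~Payne, \emph{Tropical linear series and tropical independence}, arXiv:2209.15478.

\bibitem[KS90]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Luo11]{Luo11} Y.~Luo, \emph{Rank-determining sets of metric graphs}, J. Combin. Theory Ser. A \textbf{118} (2011), 1775--1793.

\bibitem[Luo26]{Luo26} Y.~Luo, \emph{Higher-degree special open sets and rectangular Brill--Noether obstructions on metric graphs}, arXiv:2612.46649.

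\bibitem[Mac62]{Mac} I.~G.~Macdonald, \emph{Symmetric products of an algebraic curve}, Topology \textbf{1} (1962), 319--343.

\bibitem[Ric24]{Ric} D.~H.~Richman, \emph{The distribution of Weierstrass points on a tropical curve}, Selecta Math. \textbf{30} (2024), Paper No.~31.

\bibitem[Vir88]{Vir} O.~Viro, \emph{Some integral calculus based on Euler characteristic}, in Topology and geometry (Rohlin Seminar), Lecture Notes in Math. 1346, Springer, 1988, 127--138.

\end{thebibliography}

\end{document}
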